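\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BB}{\textsc{Bluebell}}
\newcommand{\rn}[1]{\textsc{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}[2]{\mathcal{C}_{#1}\,#2.\,}
\newcommand{\WP}[2]{\mathsf{wp}\,#1\,\{#2\}}
\newcommand{\sure}[1]{\lceil #1\rceil}
\newcommand{\cpl}[1]{\lfloor #1\rfloor}
\newcommand{\pure}[1]{\ulcorner #1\urcorner}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\samp}{\mathrel{:\sim}}
\newcommand{\eqv}{\dashv\vdash}
\newcommand{\wand}{\mathrel{-\!\!*}}
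\newcommand{\ex}{\triangleright}
\newcommand{\Store}{\mathbb{S}}
\newcommand{\Val}{\mathbb{V}}
\newcommand{\Var}{\mathbb{X}}
\newcommand{\fail}{\kw{fail}}
\newcommand{\True}{\kw{True}}
\newcommand{\False}{\kw{False}}
\newcommand{\st}{\kw{st}}
\newcommand{\St}{\kw{St}}
\newcommand{\pt}{\kw{pt}}
\newcommand{\Ber}{\kw{Ber}}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\bind}{bind}
\DeclareMathOperator{\idx}{idx}
\DeclareMathOperator{\half}{half}

\title{Random Facts: Unrestricted Conditioning and\\ Continuous Distributions for \BB}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\BB\ is a probabilistic separation logic in which one modality, joint conditioning, expresses both conditional independence and couplings. Its authors left two questions open: whether conditioning can commute with weakest preconditions without ownership of the whole store, and whether the rules extend to continuous distributions. We answer both with one model, whose resources are distributions over deterministic assertions. It validates every primitive rule of \BB, at every arity, over all standard Borel spaces, with no ownership condition on the commutation rule. It also validates a rule for almost surely terminating loops, and the resulting logic is relatively complete for specifications of output distributions. In the continuous case, proofs under conditioning must treat the conditioned value as a variable of the logic. We show that some such restriction is unavoidable: if each value may be treated separately, the conditioning rules are inconsistent.
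\end{abstract}

\section{Introduction}

Many arguments about randomized programs fix the value of a random quantity, analyze the simpler situation that remains, and then average. Probabilistic separation logics support this pattern by reading $*$ as independence~\cite{psl} and adding a modality for conditioning~\cite{lilac}. Relational logics use couplings to compare two programs without computing either output~\cite{prhl}. Bao, D'Osualdo and Farzan~\cite{bluebell} showed that one modality can serve both purposes. In their logic, \BB, the assertion $\CC{\mu}{v}K(v)$ decomposes a tuple of distributions as a mixture with common weights~$\mu$. The relational lifting $\cpl{R}$, which says that some coupling satisfies $R$, is a derived notion.

Consider the command $y\samp\kw{Normal}(x,1)$. If $x$ is stochastically larger in a second run than in a first, then so is~$y$. To see this, we condition on coupled values $v_1\le v_2$ of $x$, add the same noise to both, and average. The averaging step is the rule
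\begin{equation}
\CC{\mu}{v}\WP{\bt}{Q(v)}\ \vdash\ \WP{\bt}{\CC{\mu}{v}Q(v)}. \tag{\rn{c-wp-swap}}
\end{equation}
This proof is out of reach of \BB\ for two reasons, both left open in~\cite{bluebell}.

First, \rn{c-wp-swap} is available only together with ownership of every program variable, which leaves no room for a random frame. Section~5.1 of that paper asks for a model without this condition. Amaryllis~\cite{amaryllis} has since obtained the rule in a unary logic for finitely supported distributions, where \BB's rule \rn{c-frame} is replaced by a variant.

Second, distributions must be discrete. The conclusion of~\cite{bluebell} names \rn{c-fuse}, which merges nested conditionings, as an obstacle to going further. The authors of Amaryllis also expect some of their conditioning rules to fail for continuous distributions.

We remove both limitations at once.
\begin{itemize}
\item We give a model of all the primitive rules of \BB, at every arity and for arbitrary distributions on standard Borel spaces. In it \rn{c-wp-swap}, \rn{c-frame} and \rn{wp-frame} have no side conditions, and unbounded loops have a sound rule (Theorem~\ref{thm:sound}). The connectives keep their intended probabilistic meaning (Theorem~\ref{thm:adequacy}).
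\item We prove that every true specification of the output distributions of almost surely terminating programs is derivable, relative to entailments between assertions (Theorem~\ref{thm:complete}).
\item In the discrete case, a premise ``for all $v$'' may be proved separately for each $v$, as in~\cite{bluebell}. In the continuous case we require it to be an entailment with $v$ as a free variable. We prove that no model at all supports the pointwise reading there (Theorem~\ref{thm:impossible}).
\end{itemize}
The rules are listed in Appendix~\ref{app:rules}, and the remaining appendices contain the proofs.

\section{A Tour of the Model}

\subsection{Distributions over Facts}

A \BB\ resource is a $\sigma$-algebra on stores, with a measure and permissions. All branches of a conditioning share one $\sigma$-algebra. After a program has run, however, different branches may need different $\sigma$-algebras, and their join need not be independent of the frame. This is what obstructs \rn{c-wp-swap}.

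We let the known information be random. A \emph{fact} is an ordinary separation logic assertion about one store, and a resource is a random fact. The least resource for $x\sim\mu$ draws $v$ from $\mu$ and asserts $x=v$. To compose two resources, we draw their facts independently and conjoin them. A resource is valid if some random store satisfies the drawn fact almost surely. For a fair coin $\beta$, the assertion $x\sim\beta*\sure{x=y}$ is then satisfiable, as in \BB, whereas $x\sim\beta*x\sim\beta$ is not. Any two resources can be mixed, and composition distributes over mixing.

\subsection{Executing Programs on Facts}

\BB\ defines weakest preconditions (WP) by quantifying over frames. This lets a program establish either of two incompatible postconditions, and in fact the conjunction rule \rn{wp-conj} fails in the original model (Proposition~\ref{prop:original}). We instead execute the program on the drawn fact. Assignments update the fact and samples use fresh randomness. A test is allowed only if the fact decides it. Each safe resource then has a single successor, so WP is conjunctive. Execution commutes with mixing, which gives \rn{c-wp-swap}.

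\subsection{Reasoning in Context}

To fuse two conditionings, one must integrate the witnesses of the inner one. If these are chosen separately for uncountably many values $v$, they need not depend measurably on $v$. We therefore interpret an assertion on a whole Borel family of values at once, with one family of witnesses. Fusion becomes associativity of kernel composition, and no measurable selection theorem is needed.

\section{Preliminaries: Programs and Kernels}

\paragraph{Kernels.}
A \emph{space} is a standard Borel space, and $\D(A)$ is the space of probability measures on $A$. A \emph{kernel} is a Borel map $\alpha:\Theta\to\D(A)$. Given also $\beta:\Theta\times A\to\D(B)$, we write $(\alpha\ltimes\beta)(\theta)$ for the joint law of $v\sim\alpha(\theta)$ and $w\sim\beta(\theta,v)$, and $\bind(\alpha,\beta)$ for the second marginal. Let $\lambda$ be Lebesgue measure on $U=[0,1]$. Besides Fubini's theorem for kernels, we use two standard results.
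\begin{enumerate}[label=(M\arabic*)]
\item Every kernel $\Theta\to\D(A\times B)$ equals $\alpha\ltimes\beta$, where $\alpha$ is its first marginal and $\beta$ is some kernel~\cite[Theorem~1.25]{kallenbergRM}.
\item For every kernel $d:A\to\D(B)$ there is a Borel $\tilde d:A\times U\to B$ such that $\tilde d(v,u)$ has law $d(v)$ when $u\sim\lambda$~\cite[Lemma~3.22]{kallenbergF}.
\end{enumerate}

A set $G\subseteq\Theta\times A$ is \emph{$\alpha$-full} if it is Borel and its sections satisfy $\alpha(\theta)(G_\theta)=1$ for every $\theta$. A property, measurable or not, holds \emph{a.e.}\ if it holds on a full set. If $H$ is $(\alpha\ltimes\beta)$-full, then by Fubini
\begin{equation}\label{eq:section}
\{(\theta,v)\mid\beta(\theta,v)(H_{\theta,v})=1\}\ \text{ is $\alpha$-full.}
\end{equation}
This set lies in the projection of $H$. With (M1), it follows that a property of some of the coordinates holds a.e.\ for a joint kernel exactly when it holds a.e.\ for the marginal. We use this without comment.

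\paragraph{Contexts.}
Logical variables range over quasi-Borel spaces~\cite{qbs}. These form a cartesian closed category that contains spaces and Borel maps as a full subcategory, with the same finite products. Subsets of quasi-Borel spaces are quasi-Borel spaces. Morphisms out of a space can be glued along countable Borel partitions. A \emph{context} $\Gamma$ is a quasi-Borel space, and a \emph{term} is a morphism out of $\Gamma$. In particular, the elements of $\D(B)^A$ are the kernels, and events are terms of type $\{0,1\}^A$.

\paragraph{Programs.}
Fix a finite set $\Var$ of variables, let $\Val$ be $\mathbb{R}$ or $\mathbb{Z}$, and put $\Store=\Val^\Var$. Expressions use countably many Borel primitives, and $0$ represents false. Each of countably many symbols $d$ denotes a kernel $\Val^k\to\D(\Val)$. Programs are
\[
t::=\kw{skip}\mid x:=e\mid x\samp d(\vec e)\mid t;t\mid\kw{if}\ e\ \kw{then}\ t\ \kw{else}\ t\mid\kw{repeat}\ e\ t\mid\kw{while}\ e\ \kw{do}\ t .
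\]
The iteration count of $\kw{repeat}$ is the initial value of $e$ rounded down, or $0$ if that is negative. There are countably many program skeletons, each with finitely many constants, so programs form a space.

Fix a Borel map $u\mapsto(u_0,u_1,\dots)$ that sends $\lambda$ to $\lambda^\N$. A run of $t$ from $s$ with \emph{seed} $u\in U$ is deterministic. A sample returns $\tilde d(\vec v,u)$, a conditional passes $u$ to its branch, and sequences and loops give $u_0,u_1,\dots$ to their successive parts. The result is a partial Borel function of $(t,s,u)$. Its law for $u\sim\lambda$ is the usual subprobability semantics $\sem{t}(s)$. We write $\sem{t}m$ for the output from an input distribution $m$, and say that $t$ \emph{terminates from} $m$ if this has mass~$1$.

Fix a finite set $I$ of indices. A \emph{hyper-term} $\bt$ assigns a program to each index in some $|\bt|\subseteq I$, and leaves the other indices untouched. We write $e\at{i}$ for $e$ read at index $i$.

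\section{The Model}

\subsection{A Model of Resources}

A \emph{permission} is a map $p:\Var\to\mathbb{Q}\cap[0,1]$. Write $s\approx_p s'$ if the two stores agree wherever $p$ is positive.

\begin{definition}[Facts]
A \emph{fact} is a set $\varphi$ of pairs $(s,p)$ such that $(s,p)\in\varphi$, $s\approx_p s'$ and $p\le p'$ imply $(s',p')\in\varphi$. The fact $\top$ contains all pairs. For $B\subseteq\Store$ we put
\begin{align*}
\varphi*\psi&=\{(s,r)\mid\exists p,q.\ p+q\le r,\ (s,p)\in\varphi,\ (s,q)\in\psi\}, & \pt(s)&=\{(s,1)\},\\
[B]&=\{(s,p)\mid\text{every $s'\approx_p s$ lies in $B$}\}, & [p]&=\{(s,p')\mid p'\ge p\}.
\end{align*}
\end{definition}

This is the variables-as-resource model~\cite{bornat}. The operation $*$ is monotone, commutative and associative, with unit $\top$, so $\varphi*\psi\subseteq\varphi$. We have $\varphi\subseteq[B]$ exactly when every store occurring in $\varphi$ lies in $B$. Halving a permission does not change its support, so
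\begin{equation}\label{eq:box}
[B]*[B']=[B]\cap[B']=[B\cap B'].
\end{equation}

\begin{definition}[Resources]
A \emph{random fact} over a space $\Theta$, called the \emph{stage}, is a triple $a=(\Omega,\alpha,\varphi)$. Here $\Omega$ is a space, $\alpha:\Theta\to\D(\Omega)$ is a kernel, and $\varphi$ is an arbitrary function from $\Theta\times\Omega$ to facts. Let $b=(\Omega',\beta,\psi)$ be another.
\begin{itemize}
\item $a\preceq b$ if some kernel $\Theta\to\D(\Omega\times\Omega')$ with marginals $\alpha,\beta$ satisfies $\psi(\theta,\omega')\subseteq\varphi(\theta,\omega)$ a.e. We write $a\simeq b$ if $a\preceq b\preceq a$.
\item $a\cdot b=(\Omega\times\Omega',\alpha\otimes\beta,\varphi*\psi)$. The unit $\varepsilon$ is the constant fact $\top$.
\item For $m:\Theta\to\D(\Store)$, put $\st(m)=(\Store,m,\pt)$. We call $a$ \emph{valid} if $a\preceq\st(m)$ for some $m$.
\item For a Borel map $f:\Theta'\to\Theta$, the pullback $f^*a$ substitutes $f(\theta')$ for $\theta$.
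\end{itemize}
A \emph{resource} is an $I$-tuple of random facts. All these notions apply componentwise.
\end{definition}

No measurability is asked of $\varphi$. To avoid proper classes, we take spaces from a fixed set closed under the constructions we use.

\subsection{Probabilistic Hyper-Assertions}

\begin{definition}[Assertions]
An \emph{assertion} $P$ in context $\Gamma$ is a relation $a\models_\gamma P$ between morphisms $\gamma:\Theta\to\Gamma$ and resources $a$ over $\Theta$, with three properties.
\begin{itemize}
\item[(U)] If $a\models_\gamma P$ and $a\preceq b$, then $b\models_\gamma P$.
\item[(S)] If $a\models_\gamma P$, then $f^*a\models_{\gamma f}P$ for every Borel $f:\Theta'\to\Theta$.
\item[(L)] If $P$ holds on each piece of a countable Borel partition of $\Theta$, then it holds on $\Theta$. In particular, $P$ holds on the empty stage.
\end{itemize}
The entailment $P\vdash Q$ means that $a\models_\gamma P$ implies $a\models_\gamma Q$, for every $\gamma$ and every valid $a$.
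\end{definition}

The basic connectives have Kripke--Joyal clauses. Below, $F$ is any subset of $\Gamma$, and $f$ ranges over Borel maps $\Theta'\to\Theta$.
\[
\begin{array}{lcl}
a\models_\gamma\pure{F}&\text{iff}&\gamma(\Theta)\subseteq F\\
a\models_\gamma P\wedge Q&\text{iff}&a\models_\gamma P\text{ and }a\models_\gamma Q\\
a\models_\gamma P\vee Q&\text{iff}&\Theta\text{ splits into two Borel sets on which $P$, resp.\ $Q$, holds}\\
a\models_\gamma P*Q&\text{iff}&b\cdot c\preceq a\text{ for some }b\models_\gamma P\text{ and }c\models_\gamma Q\\
a\models_\gamma\exists x{:}X.\,P&\text{iff}&a\models_{(\gamma,x)}P\text{ for some morphism }x:\Theta\to X\\
a\models_\gamma\forall x{:}X.\,P&\text{iff}&f^*a\models_{(\gamma f,x)}P\text{ for all $f$ and all morphisms }x:\Theta'\to X\\
a\models_\gamma P\Rightarrow Q&\text{iff}&b\models_{\gamma f}P\text{ implies }b\models_{\gamma f}Q\text{, for all $f$ and valid }b\succeq f^*a\\
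a\models_\gamma P\wand Q&\text{iff}&b\models_{\gamma f}P\text{ implies }f^*a\cdot b\models_{\gamma f}Q\text{, whenever $f^*a\cdot b$ is valid.}
\end{array}
\]

\paragraph{Ownership.}
Suppose that for each index $i$ we are given a term $\mu_i:\Gamma\to\D(A_i)$ and a function from $\Gamma\times A_i$ to facts. Every $\gamma$ then determines a resource $c_\gamma$. The corresponding \emph{ownership assertion} holds on $a$ when $c_\gamma\preceq a$. The following table defines some of them by their least resources. Components not mentioned are $\varepsilon$.
\[
\begin{array}{ll@{\qquad\quad}ll}
E\at{i}\sim\mu&(A,\ \mu,\ v\mapsto[E=v])\text{ at }i&\sure{B\at{i}}&\text{the constant fact $[B]$ at }i\\
\St(\mathbf{m})&\st(\mathbf{m}(i))\text{ at each }i&(\mathbf{p})&\text{the constant fact $[\mathbf{p}(i)]$ at each }i
\end{array}
\]
Here $E$ is a term of type $A^\Store$. Note that $\sure{B\at{i}}$ says that the fact at index $i$ lies in $[B]$ a.e. We write $P@\mathbf{p}$ for $P\wedge(\mathbf{p})$, and $(x\at{i}{:}1)$ for full permission on $x\at i$ alone.

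\paragraph{Side conditions.}
Two side conditions of \BB\ are semantic, and we carry them over as follows. A set $J\subseteq I$ is \emph{irrelevant} to $P$ if $P$ does not distinguish valid resources that agree outside $J$. Irrelevant sets are closed under unions and subsets, and $\idx(P)$ is the complement of the largest one.

For $X\subseteq\Var$, let $\half_X(\varphi)$ be the least fact containing the pairs of $\varphi$ with their permissions on $X$ halved. For $X\subseteq I\times\Var$, apply this to all facts of a resource, index by index. We call $P$ \emph{permission-abstract} in $X$ if it is preserved by $\half_X$. Lemma~\ref{lem:perm} shows that the expected assertions qualify.

\subsection{Joint Conditioning}

Let $\mu:\Theta\to\D(A)$ be a kernel, $G$ a $\mu$-full set, and $b=(\Omega,\beta,\psi)$ a random fact over $G$. Its \emph{mixture} is the random fact over $\Theta$ given by
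\[
\mix_\mu b=(A\times\Omega,\ \mu\ltimes\beta,\ \psi).
\]
The way in which $\beta$ and $\psi$ are extended outside $G$ is irrelevant up to $\simeq$. Resources are mixed componentwise, with the same $\mu$ at every index.

\begin{definition}[Joint conditioning]
Let $\mu:\Gamma\to\D(A)$ be a term and $K$ an assertion in context $\Gamma\times A$. Then $a\models_\gamma\CC{\mu}{v}K$ if there are a $\mu\gamma$-full set $G\subseteq\Theta\times A$ and a resource $b$ over $G$ such that
\[
b\models_{(\gamma,v)}K\qquad\text{and}\qquad\mix_{\mu\gamma}b\preceq a .
\]
Here $(\gamma,v)$ denotes the morphism $(\theta,v)\mapsto(\gamma(\theta),v)$.
\end{definition}

Relational lifting is encoded as in~\cite{bluebell}. For $X\subseteq I\times\Var$ and a Borel set $R\subseteq\Val^X$,
\[
\cpl{R}=\exists\mu.\ \pure{\mu(R)=1}*\CC{\mu}{v}S(v),\qquad S(v)=\bigwedge\nolimits_{x\at{i}\in X}\sure{x\at{i}=v(x\at{i})}.
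\]
By \eqref{eq:box}, $S(v)$ is an ownership assertion.

\subsection{Weakest Precondition}

Let $\varphi[x\mapsto e]$ be the least fact containing $(s[x\mapsto e(s)],p)$ for all $(s,p)\in\varphi$.

\begin{definition}[Execution on facts]
The result $R_t(\varphi,u)$ is a fact or $\fail$. We put $R_t(\fail,u)=\fail$ and $R_t(\emptyset,u)=\emptyset$. For $\varphi\ne\emptyset$ it is given below, and is $\fail$ when no case applies.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
t&R_t(\varphi,u)&\text{provided that}\\ \hline
\kw{skip}&\varphi\\
x:=e&\varphi[x\mapsto e]&\varphi\subseteq[x{:}1]\\
x\samp d(\vec e)&\varphi[x\mapsto\tilde d(\vec v,u)]&\varphi\subseteq[x{:}1]\cap[\vec e=\vec v]\\
t_1;t_2&R_{t_2}(R_{t_1}(\varphi,u_0),u_1)\\
\kw{if}\ e\ \kw{then}\ t_1\ \kw{else}\ t_2&R_{t_1}(\varphi,u)\text{, resp.\ }R_{t_2}(\varphi,u)&\varphi\subseteq[e]\text{, resp.\ }\varphi\subseteq[\neg e]\\
\kw{repeat}\ e\ t'&\varphi_n&\varphi\subseteq[e=v]\text{, with count }n\\
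\kw{while}\ e\ \kw{do}\ t'&\varphi_n&\varphi_n\subseteq[\neg e]\text{, and }\varphi_k\subseteq[e]\text{ for }k<n
\end{array}
\]
In the last two rows $\varphi_0=\varphi$ and $\varphi_{k+1}=R_{t'}(\varphi_k,u_k)$. If several $n$ qualify in the last row, they all give $\emptyset$.
\end{definition}

\begin{definition}[Weakest precondition]
A random fact $a=(\Omega,\alpha,\varphi)$ is \emph{safe} for $t$ if $R_t(\varphi(\theta,\omega),u)\ne\fail$ holds $(\alpha\otimes\lambda)$-a.e. In that case
\[
t\ex a=\bigl(\Omega\times U,\ \alpha\otimes\lambda,\ (\theta,\omega,u)\mapsto R_t(\varphi(\theta,\omega),u)\bigr),
\]
with $\fail$ replaced by $\top$. The program may be a term, in which case it is evaluated at $\gamma(\theta)$. A hyper-term acts on the components in $|\bt|$. We define $a\models_\gamma\WP{\bt}{Q}$ to mean that $a$ is safe for $\bt$ and $\bt\ex a\models_\gamma Q$.
\end{definition}

For unbounded loops we add one rule. Let $r_n\in[0,1]$ be a term in context $\Gamma\times\N$, read as the probability of leaving at test $n$ given that it is reached. Put $w_n=\prod_{k<n}(1-r_k)$ and $\nu(n)=w_nr_n$. The rule \rn{wp-while} is
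\[
\frac{w_n\to0\qquad P(n)\vdash\CC{\Ber(r_n)}{b}\begin{cases}\sure{\neg e\at{i}}\wedge Q(n)&\text{if }b=1\\ \sure{e\at{i}}\wedge\WP{[i:t]}{P(n+1)}&\text{if }b=0\end{cases}}
{P(0)\vdash\WP{[i:\kw{while}\ e\ \kw{do}\ t]}{\CC{\nu}{n}Q(n)}}.
\]

\subsection{Soundness and Completeness}

\begin{theorem}[Soundness]\label{thm:sound}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The laws of the basic connectives and all rules of Appendix~\ref{app:rules} are sound in every context, for every finite $I$. They include every primitive rule of \BB, the unrestricted \rn{c-wp-swap}, and \rn{wp-while}.
\item Let $\Val=\mathbb{Z}$, and require stages and conditioning spaces to be countable. The same rules are then sound with arbitrary sets as contexts, arbitrary families of assertions, and premises read pointwise.
\end{enumerate}
\end{theorem}

Part (b) answers the first open question in its original setting, and part (a) answers the second. The next theorem shows that the rules still prove what they are meant to prove.

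\begin{theorem}[Adequacy]\label{thm:adequacy}
If $P\vdash\WP{\bt}{Q}$ and $\st(\mathbf{m})\models_\gamma P$, then $\bt$ terminates from $\mathbf{m}$ and $\st(\sem{\bt}\mathbf{m})\models_\gamma Q$. Moreover, on $\st(\mathbf{m})$:
\begin{enumerate}[label=(\roman*)]
\item $E\at{i}\sim\mu$ holds iff $E$ has law $\mu$ under $\mathbf{m}(i)$. The assertion $E_1\at{i}\sim\mu_1*E_2\at{i}\sim\mu_2$ holds iff $E_1,E_2$ have these laws and are independent.
\item $\CC{\mu}{v}K$ holds iff $\mathbf{m}(i)=\bind(\mu,\mathbf{m}'(i))$ for all $i$, for some kernels $\mathbf{m}'$ such that $\st(\mathbf{m}')$ satisfies $K$ on a full set.
\item $\cpl{R}$ holds iff the laws of the variables of $X$ at the different indices have a coupling, Borel in $\theta$, that is concentrated on $R$.
\end{enumerate}
\end{theorem}

Call an entailment \emph{derivable} if it follows from the rules of Appendix~\ref{app:rules}, the laws of Lemma~\ref{lem:bi}, and valid entailments that do not mention WP.

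\begin{theorem}[Relative completeness]\label{thm:complete}
For all assertions $P,Q$ and every hyper-term $\bt$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For all $\gamma$ and $\mathbf{m}$, if $\st(\mathbf{m})\models_\gamma P$, then $\bt$ terminates from $\mathbf{m}$ and $\st(\sem{\bt}\mathbf{m})\models_\gamma Q$.
\item $P\wedge\exists\mathbf{m}.\,\St(\mathbf{m})\vdash\WP{\bt}{Q}$ is derivable.
\end{enumerate}
\end{theorem}

One would like to combine the two parts of Theorem~\ref{thm:sound}, and have pointwise premises together with continuous distributions. In ZFC this is impossible, whatever the model.

\begin{theorem}[No pointwise model]\label{thm:impossible}
Let $(\mathcal{A},\vdash)$ be a preorder with elements $\True$ and $\False$, and let $\pure{\phi}$ be one or the other according to the truth of $\phi$. Suppose $\CC{\mu}{v}K(v)\in\mathcal{A}$ is defined for every space $A$, every $\mu\in\D(A)$ and every function $K:A\to\mathcal{A}$. Assume:
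\begin{itemize}
\item \rn{c-true}, \rn{c-false}, \rn{c-fuse}, and \rn{c-transf} for measure-preserving Borel isomorphisms;
\item \rn{c-cons}, with its premise read separately for each $v\in A$;
\item the case $\pure{\mu(X)=1}\eqv\CC{\mu}{v}\pure{v\in X}$ of \rn{c-pure}, for Borel sets $X$.
\end{itemize}
Then $\True\vdash\False$.
\end{theorem}

\section{Case Studies}

\subsection{Continuous Couplings}

Two derived rules of \BB\ are needed for the example of the introduction. The rule \rn{coupling} says that $x\at1\sim\mu_1*y\at2\sim\mu_2\vdash\cpl{R}$ if some coupling $\mu$ of $\mu_1,\mu_2$ is concentrated on $R$. It follows from \rn{c-unit-r}, \rn{c-transf} along the two projections of $\mu$, and \rn{c-and}.

The rule \rn{rl-convex} says that $\CC{\mu}{a}\cpl{R}\vdash\cpl{R}$. Write $S_R(v)=\pure{v\in R}*S(v)$. Then
\begin{align*}
\CC{\mu}{a}\cpl{R}&\vdash\exists\kappa.\ \CC{\mu}{a}\CC{\kappa(a)}{v}S_R(v)&&\text{\rn{c-pure}, \rn{c-skolem}}\\
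&\vdash\exists\mu',\kappa'.\ \CC{\mu'}{v}\CC{\kappa'(v)}{a}S_R(v)&&\text{\rn{c-fuse}, \rn{c-transf}}\\
&\vdash\exists\mu'.\ \CC{\mu'}{v}S_R(v)\ \vdash\ \cpl{R}&&\text{\rn{c-own}, \rn{c-pure}.}
\end{align*}
The Skolem function $\kappa$ is a kernel by its type, so \rn{c-fuse} applies. The pair $(\mu',\kappa')$ disintegrates $\mu\ltimes\kappa$ in the other order. It is a term by (M1), applied with the space of all joint laws as $\Theta$.

Now let $t$ be $y\samp\kw{Normal}(x,1)$, and let $\mathbf{p}$ give full permission on $y\at1$ and $y\at2$. We claim that
\[
\cpl{x\at1\le x\at2}*(\mathbf{p})\ \vdash\ \WP{[1:t,2:t]}{\cpl{y\at1\le y\at2}}.
\]
Unfold the lifting, and move $(\mathbf{p})$ inside by \rn{c-frame}. Under the conditioning we have values $v_1\le v_2$. There \rn{wp-bind}, \rn{wp-samp}, \rn{wp-frame} and \rn{wp-nest} give the postcondition $y\at1\sim\kw{Normal}(v_1,1)*y\at2\sim\kw{Normal}(v_2,1)$. Apply \rn{coupling} to the law of $(v_1+z,v_2+z)$ with $z$ standard normal. Then \rn{c-wp-swap} and \rn{rl-convex} finish the proof. No other variable is mentioned, and \rn{wp-frame} adds any frame.

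\subsection{Rejection Sampling}

Let $0<r=d(B)<1$, and let $d_1$ and $d_0$ be $d$ conditioned on $B$ and on its complement. Omitting the index, we show
\[
(x\sim d)@(x{:}1)\ \vdash\ \WP{(\kw{while}\ x\notin B\ \kw{do}\ x\samp d)}{x\sim d_1}.
\]
Take $r_n=r$, $Q(n)=(x\sim d_1)$, and $P(n)$ equal to the precondition. By \rn{c-unit-r}, \rn{c-unassoc} and Lemma~\ref{lem:perm}, $P(n)$ entails $\CC{\Ber(r)}{b}(x\sim d_b)@(x{:}1)$. The value of $b$ decides the guard, and for $b=0$ the rule \rn{wp-samp} restores $P(n+1)$. So \rn{wp-while} gives the postcondition $\CC{\nu}{n}x\sim d_1$, and \rn{c-own} removes the modality. Framing $z\sim\mu$ shows that the accepted sample is independent of $z$.

\section{Related Work}

\paragraph{Separation and conditioning.}
The assertion language, and the rules other than \rn{wp-while} and a few strengthenings, are due to Bao, D'Osualdo and Farzan~\cite{bluebell}. They build on PSL~\cite{psl} and Lilac~\cite{lilac}. Lilac and BaSL~\cite{basl} support conditioning on continuous variables, for unary reasoning about immutable state. The logic pcOL~\cite{pcol} combines framing, case analysis and almost sure termination for discrete distributions, with separation that also demands disjoint variables. Our rule \rn{c-own} is an instance of its use of precise assertions.

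Amaryllis~\cite{amaryllis} is the closest work. It also attaches a possibly non-measurable deterministic resource to each random outcome. It composes resources over a shared outcome space, whereas we use product spaces and compare resources by couplings. It supports dynamic allocation and ghost state and is mechanized, none of which we attempt. Li, Doenges and Azevedo de Amorim~\cite{fibered} derive the structural WP rules from a fibrational framework that has a measure-theoretic instance. We know of no earlier model of all of \BB's rules with unrestricted \rn{c-wp-swap}, nor of one with continuous distributions.

\paragraph{Relational reasoning and completeness.}
Sato~\cite{sato} extends approximate relational Hoare logic to continuous sampling, without separation or conditioning. Relative completeness is known for assertion-based logics such as Outcome Logic~\cite{ol}. Our proof uses the classical method of deriving a most precise triple for each program.

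\paragraph{Other techniques.}
Random sets combined by independent intersection go back to Dempster~\cite{dempster}, and our order is the inclusion order of belief functions~\cite{dubois}. Obtaining the frame rule from safety and locality is standard in separation logic~\cite{local}. Jereb and Simpson~\cite{jereb} use safety for the same purpose in a probabilistic setting. Stages and their clauses come from sheaf semantics~\cite{maclane}. Theorem~\ref{thm:impossible} adapts the Gabay--O'Connor solution of the infinite hat puzzle~\cite{hats}.

\section{Conclusions and Future Work}

With random facts as resources, \BB\ needs neither full ownership nor discreteness. Continuous conditioning does require proofs to be uniform in the conditioned value, and Theorem~\ref{thm:complete} shows that this loses no true specification of output distributions.

Some limitations remain. Our WP requires the precondition to own enough to decide each test, so it is stronger than a WP that only asks for frames to be preserved. Our completeness theorem concerns preconditions that own the whole state, and we do not prove completeness for local specifications. We also do not treat heaps, Bayesian scoring, or approximate couplings.

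\begin{thebibliography}{99}\small
\bibitem{bluebell} J.~Bao, E.~D'Osualdo, A.~Farzan. Bluebell: An alliance of relational lifting and independence for probabilistic reasoning. POPL 2025. Extended version, arXiv:2402.18708.
\bibitem{prhl} G.~Barthe, B.~Gr\'egoire, S.~Zanella B\'eguelin. Formal certification of code-based cryptographic proofs. POPL 2009.
\bibitem{psl} G.~Barthe, J.~Hsu, K.~Liao. A probabilistic separation logic. POPL 2020.
\bibitem{bornat} R.~Bornat, C.~Calcagno, H.~Yang. Variables as resource in separation logic. ENTCS 155, 2006.
\bibitem{local} C.~Calcagno, P.~O'Hearn, H.~Yang. Local action and abstract separation logic. LICS 2007.
\bibitem{dempster} A.~Dempster. Upper and lower probabilities induced by a multivalued mapping. Ann.\ Math.\ Statist.\ 38, 1967.
\bibitem{dubois} D.~Dubois, H.~Prade. A set-theoretic view of belief functions. Int.\ J.\ General Systems 12, 1986.
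\bibitem{hats} C.~Hardin, A.~Taylor. An introduction to infinite hat problems. Math.\ Intelligencer 30(4), 2008.
\bibitem{qbs} C.~Heunen, O.~Kammar, S.~Staton, H.~Yang. A convenient category for higher-order probability theory. LICS 2017.
\bibitem{basl} S.~H.~Ho, N.~Wu, A.~Raad. Bayesian separation logic. POPL 2026. arXiv:2507.15530.
\bibitem{jereb} J.~I.~Jereb, A.~Simpson. Safety, relative tightness and the probabilistic frame rule. MFPS 2025.
\bibitem{kallenbergF} O.~Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.
\bibitem{kallenbergRM} O.~Kallenberg. \emph{Random Measures, Theory and Applications}. Springer, 2017.
\bibitem{lilac} J.~M.~Li, A.~Ahmed, S.~Holtzen. Lilac: A modal separation logic for conditional probability. PLDI 2023.
\bibitem{fibered} J.~M.~Li, R.~Doenges, P.~H.~Azevedo de Amorim. Fibered separation logic: Weakest preconditions, universal constructions, and local independence. arXiv:2611.08685, 2026.
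\bibitem{amaryllis} J.~Lohse, T.~Rohde, J.~Xin, N.~M\"uck, I.~Kuhn, D.~Dreyer, D.~Garg, E.~D'Osualdo. First steps towards probabilistic Iris: Harmonizing independence, conditioning, and dynamic heap allocation. arXiv:2605.13765, 2026.
\bibitem{maclane} S.~Mac Lane, I.~Moerdijk. \emph{Sheaves in Geometry and Logic}. Springer, 1992.
\bibitem{sato} T.~Sato. Approximate relational Hoare logic for continuous random samplings. MFPS 2016.
\bibitem{ol} N.~Zilberstein. Outcome Logic: A unified approach to the metatheory of program logics with branching effects. TOPLAS, 2025.
\bibitem{pcol} N.~Zilberstein, A.~Silva, J.~Tassarotti. Probabilistic concurrent reasoning in Outcome Logic: Independence, conditioning, and invariants. POPL 2026.
\end{thebibliography}

\appendix

\section{The Rules}\label{app:rules}

Distributions, kernels, events, expressions and programs below are terms. Side conditions must hold throughout the context. The premise of \rn{c-cons} is an entailment in context $\Gamma\times A$. Only the parts that display $v$ may depend on it.

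\paragraph{Ownership rules.}
{\small\[
\begin{array}{ll}
\rn{and-to-star}&P\wedge Q\vdash P*Q\quad\text{if }\idx(P)\cap\idx(Q)=\emptyset\\
\rn{dist-inj}&E\at i\sim\mu\wedge E\at i\sim\mu'\vdash\pure{\mu=\mu'}\\
\rn{sure-merge}&\sure{B\at i}*\sure{B'\at i}\eqv\sure{(B\cap B')\at i}\\
\rn{sure-and-star}&\sure{B\at i}\wedge P\vdash\sure{B\at i}*P\quad\text{if $P$ is permission-abstract in the variables of $B\at i$}\\
\rn{prod-split}&(E_1,E_2)\at i\sim\mu_1\otimes\mu_2\eqv E_1\at i\sim\mu_1*E_2\at i\sim\mu_2
\end{array}
\]}

\paragraph{Conditioning rules.}
{\small\[
\begin{array}{ll}
\rn{c-true},\ \rn{c-false}&\True\vdash\CC\mu v\True\qquad\qquad\CC\mu v\False\vdash\False\\
\rn{c-cons}&\CC\mu vK_1(v)\vdash\CC\mu vK_2(v)\quad\text{if }K_1(v)\vdash K_2(v)\\
\rn{c-frame}&P*\CC\mu vK(v)\vdash\CC\mu v(P*K(v))\\
\rn{c-unit-l}&\CC{\delta_{v_0}}vK(v)\eqv K(v_0)\\
\rn{c-unit-r}&E\at i\sim\mu\eqv\CC\mu v\sure{E\at i=v}\\
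\rn{c-fuse}&\CC\mu v\CC{\kappa(v)}wK(v,w)\eqv\CC{\mu\ltimes\kappa}{(v,w)}K(v,w)\\
\rn{c-unassoc}&\CC{\bind(\mu,\kappa)}wK(w)\vdash\CC\mu v\CC{\kappa(v)}wK(w)\\
\rn{c-transf}&\CC\mu vK(v)\vdash\CC{\mu'}{v'}K(h(v'))\quad\text{if $h$ sends $\mu'$ to $\mu$}\\
\rn{c-and}&(\CC\mu vK_1(v))\wedge(\CC\mu vK_2(v))\vdash\CC\mu v(K_1(v)\wedge K_2(v))\quad\text{if }\idx(K_1)\cap\idx(K_2)=\emptyset\\
\rn{c-skolem}&\CC\mu v\exists x{:}X.\,Q(v,x)\vdash\exists g{:}X^A.\,\CC\mu vQ(v,g(v))\\
\rn{c-for-all}&\CC\mu v\forall x{:}X.\,Q(v,x)\vdash\forall x{:}X.\,\CC\mu vQ(v,x)\\
\rn{c-pure}&\pure{\mu(X)=1}*\CC\mu vK(v)\eqv\CC\mu v(\pure{v\in X}*K(v))\\
\rn{c-own}&\CC\mu v(K(v)*O)\vdash O*\CC\mu vK(v)\quad\text{if $O$ is an ownership assertion}
\end{array}
\]}

\paragraph{WP rules.} In addition to \rn{c-wp-swap} and \rn{wp-while}:
{\small\[
\begin{array}{ll}
\rn{wp-cons}&\WP\bt Q\vdash\WP\bt{Q'}\quad\text{if }Q\vdash Q'\\
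\rn{wp-frame}&P*\WP\bt Q\vdash\WP\bt{P*Q}\\
\rn{wp-nest}&\WP{\bt_1}{\WP{\bt_2}Q}\eqv\WP{(\bt_1\cup\bt_2)}Q\quad\text{if }|\bt_1|\cap|\bt_2|=\emptyset\\
\rn{wp-conj}&\WP{\bt_1}{Q_1}\wedge\WP{\bt_2}{Q_2}\vdash\WP{(\bt_1\cup\bt_2)}{Q_1\wedge Q_2}\quad\text{if $\bt_1,\bt_2$ agree on common indices,}\\
&\quad\idx(Q_1)\cap|\bt_2|\subseteq|\bt_1|\text{ and }\idx(Q_2)\cap|\bt_1|\subseteq|\bt_2|\\
\rn{wp-skip}&P\vdash\WP{[i:\kw{skip}]}P\\
\rn{wp-seq}&\WP{[i:t]}{\WP{[i:t']}Q}\vdash\WP{[i:t;t']}Q\\
\rn{wp-assign}&(\mathbf p)\vdash\WP{[i:x:=e]}{\sure{x\at i=e\at i}@\mathbf p}\\
&\quad\text{if $x$ is not in $e$, $\mathbf p(x\at i)=1$, and $\mathbf p(y\at i)>0$ for all $y$ in $e$}\\
\rn{wp-samp}&(x\at i{:}1)\vdash\WP{[i:x\samp d(\vec v)]}{(x\at i\sim d(\vec v))@(x\at i{:}1)}\\
\rn{wp-if-prim}&(\text{if $v$ then }\WP{[i:t_1]}{Q(1)}\text{ else }\WP{[i:t_2]}{Q(0)})\\
&\quad\vdash\WP{[i:\kw{if}\ v\ \kw{then}\ t_1\ \kw{else}\ t_2]}{Q(v\ne0)}\\
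\rn{wp-bind}&\sure{e\at i=v}\wedge\WP{[i:\mathcal E[v]]}Q\vdash\WP{[i:\mathcal E[e]]}Q\\
\rn{wp-loop-unf}&\WP{[i:\kw{repeat}\ n\ t]}{\WP{[i:t]}Q}\vdash\WP{[i:\kw{repeat}\ (n+1)\ t]}Q\\
\rn{wp-loop}&P(0)\vdash\WP{[i:\kw{repeat}\ n\ t]}{P(n)}\quad\text{if }P(k)\vdash\WP{[i:t]}{P(k+1)}\text{ for }k<n
\end{array}
\]}

In \rn{wp-bind}, $\mathcal E$ is an assignment, sample, conditional or $\kw{repeat}$, with a hole in its right-hand side, parameters, guard or count. In the loop rules, $n$ stands for any constant with iteration count $n\in\N$.

Some rules are stronger than in~\cite{bluebell}. The rule \rn{c-fuse} contains \rn{c-assoc}, and \rn{c-own} contains \rn{sure-str-convex}, which is the case $O=\sure{B\at i}$. We do not require $h$ to be bijective in \rn{c-transf}. The rule \rn{prod-split} is an equivalence, \rn{wp-samp} returns the permission, and \rn{wp-bind} has $\wedge$ in place of $*$.

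\section{Model}

\begin{lemma}[Change of sample space]\label{lem:change}
Let $a=(\Omega,\alpha,\varphi)$ and $a'=(\Omega',\alpha',\varphi')$. Let $h:\Theta\times\Omega'\to\Omega$ be Borel, with $h(\theta,\cdot)$ sending $\alpha'(\theta)$ to $\alpha(\theta)$. If $\varphi'(\theta,\omega')\subseteq\varphi(\theta,h(\theta,\omega'))$ a.e., then $a\preceq a'$. If equality holds a.e., then $a\simeq a'$.
\end{lemma}
\begin{proof}
Use the law of $(h(\theta,\omega'),\omega')$ as the coupling. The graph of $h$ over a full set is Borel, and is full for this coupling.
\end{proof}

\begin{lemma}[Resource algebra]\label{lem:ra}
The relation $\preceq$ is a preorder with least element $\varepsilon$. Composition is monotone, and up to $\simeq$ it is commutative and associative with unit $\varepsilon$. Validity is downward closed. All of this structure is preserved by pullback. Resources over the pieces of a countable Borel partition glue to one resource, and $\preceq$ and validity can be checked on each piece.
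\end{lemma}
\begin{proof}
For transitivity, let $\pi$ witness $a\preceq b$ and $\pi'$ witness $b\preceq c$. By (M1), $\pi'=\beta\ltimes\kappa$, where $\beta$ is the kernel of $b$. Draw $(\omega_a,\omega_b)$ from $\pi$ and then $\omega_c$ from $\kappa(\theta,\omega_b)$. Both inclusions hold a.e., so the marginal on $(\omega_a,\omega_c)$ witnesses $a\preceq c$. This also makes validity downward closed.

Monotonicity uses the product of two couplings. Reflexivity, $\varepsilon\preceq a$ and the monoid laws follow from Lemma~\ref{lem:change}. Couplings and full sets pull back along Borel maps. To glue resources, take the disjoint union of the sample spaces. Kernels and full sets given on the pieces glue directly.
\end{proof}

Below, $\mathrm{pr}$ is the projection from a full set $G\subseteq\Theta\times A$ to $\Theta$.

\begin{lemma}[Mixtures]\label{lem:mix}
Let $b$ be a resource over a $\mu$-full set $G$.
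\begin{enumerate}[label=(\alph*)]
\item $\mix_\mu$ is monotone, and is unchanged up to $\simeq$ if $G$ is shrunk to a smaller full set.
\item $\mix_\mu(\mathrm{pr}^*c\cdot b)\simeq c\cdot\mix_\mu b$ and $\mix_\mu(\mathrm{pr}^*c)\simeq c$.
\item $\mix_\mu(\mix_\kappa b')\simeq\mix_{\mu\ltimes\kappa}b'$ for $b'$ over a $\kappa$-full subset of $G\times B$.
\item If $h(\theta,\cdot)$ sends $\mu'(\theta)$ to $\mu(\theta)$ and $\bar h(\theta,v')=(\theta,h(\theta,v'))$ is Borel, then $\mix_{\mu'}(\bar h^*b)\simeq\mix_\mu b$.
\item If $\mix_\mu b\preceq a$, then over some full $G'\subseteq G$ there is $b'\succeq b$ with the same sample spaces and facts as $a$, whose kernels satisfy $\bind(\mu,\beta')=\alpha$ at each index. In particular $\mix_\mu b'\simeq a$. If $a$ is valid, then $b$ is valid on some full set.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), draw $v\sim\mu$, use it on both sides, and then use the coupling given at $(\theta,v)$. Invariance under shrinking, and parts (b)--(d), follow from Lemma~\ref{lem:change} and Fubini. The maps involved regroup or forget coordinates, or apply $h$.

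For (e), fix an index. Let $\pi$ be the coupling, a law of $(v,\omega_b,\omega_a)$ with first marginal $\mu\ltimes\beta$. Let $H$ be a full set on which the inclusion of facts holds. By (M1), $\pi=(\mu\ltimes\beta)\ltimes\kappa=\mu\ltimes\pi'$, where $\pi'=\beta\ltimes\kappa$. Let $\beta'$ be the $\omega_a$-marginal of $\pi'$. By \eqref{eq:section}, the set of $(\theta,v)\in G$ with $\pi'(\theta,v)(H_{\theta,v})=1$ is full. Over that set, $\pi'$ witnesses $b\preceq b'$. Intersect these sets over the indices.

Finally, if $a\preceq\st(\mathbf m)$, apply the construction to $\st(\mathbf m)$. It gives $b\preceq\st(\mathbf m')$ on a full set.
\end{proof}

\begin{lemma}[Locality]\label{lem:local}
If $R_t(\varphi,u)\ne\fail$ and $\chi\subseteq\varphi*\psi$, then $R_t(\chi,u)\ne\fail$ and $R_t(\chi,u)\subseteq R_t(\varphi,u)*\psi$.
\end{lemma}
\begin{proof}
By induction on $t$. We may assume $\chi\ne\emptyset$. Since $\chi\subseteq\varphi$, every permission check or test passed by $\varphi$ is passed by $\chi$, with the same value.

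For $x:=e$, take $(s,r)\in\chi$. There are $(s,p)\in\varphi$ and $(s,q)\in\psi$ with $p+q\le r$. Since $p(x)=1$, we have $q(x)=0$. So $s'=s[x\mapsto e(s)]$ satisfies $(s',q)\in\psi$, and also $(s',p)\in\varphi[x\mapsto e]$. Hence the fact $\varphi[x\mapsto e]*\psi$ contains every generator $(s',r)$ of $\chi[x\mapsto e]$. A sample assigns the same constant on both sides, so the same argument applies.

Skip is immediate, and sequences and conditionals follow from the induction hypothesis. For a loop that exits after $n$ iterations, that hypothesis gives $\chi_k\subseteq\varphi_k*\psi\subseteq\varphi_k$ for all $k\le n$. So the same case of the definition applies to $\chi$.
\end{proof}

\begin{lemma}[Execution on resources]\label{lem:exec}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $a$ is safe and $a\cdot c\preceq a'$, then $a'$ is safe and $(\bt\ex a)\cdot c\preceq\bt\ex a'$.
\item $\st(\mathbf m)$ is safe iff $\bt$ terminates from every $\mathbf m(\theta)$, and then $\bt\ex\st(\mathbf m)\simeq\st(\sem\bt\mathbf m)$.
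\item If $a$ is safe and valid, then $\bt\ex a$ is valid.
\item If $b$ is safe and $\bt$ does not depend on $v$, then $\mix_\mu b$ is safe and $\bt\ex\mix_\mu b\simeq\mix_\mu(\bt\ex b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Extend the given coupling by one independent seed, used on both sides, and apply Lemma~\ref{lem:local}.

(b) By induction on $t$, $R_t(\pt(s),u)$ is $\pt(s')$ if the run with seed $u$ ends in $s'$, and is $\fail$ if that run diverges. Apply Lemma~\ref{lem:change} to the Borel map $(s,u)\mapsto s'$.

(c) Combine (a), for $c=\varepsilon$, with (b).

(d) Both sides draw $v$, then $\omega$, then $u$, and return the same fact. A full set witnessing the safety of $b$ also witnesses that of the mixture.
\end{proof}

\begin{lemma}[Basic laws]\label{lem:bi}
Every connective produces assertions, and the laws of intuitionistic affine separation logic hold. Entailments are preserved by substitution of terms. The entailment $\pure F\wedge P\vdash Q$ holds in context $\Gamma$ iff $P\vdash Q$ holds in context $F$. An entailment may be proved by cases on the value of a term $\Gamma\to\N$.
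\end{lemma}
\begin{proof}
The clauses for $\vee$, $*$, $\exists$, $\mathcal C$ and ownership assert the existence of witnesses. These persist upwards, pull back, and glue by Lemma~\ref{lem:ra}. For $\forall$, $\Rightarrow$ and $\wand$, property (S) is built in, and (U) follows from monotonicity and downward closure of validity. Property (L) follows by pulling the partition back along $f$. For WP, (U) is Lemma~\ref{lem:exec}(a) with $c=\varepsilon$, while safety and $\ex$ respect pullback and gluing. Pure assertions and $\wedge$ are immediate.

The monoid laws and weakening for $*$ come from Lemma~\ref{lem:ra}. The adjunctions for $\Rightarrow$, $\wand$ and $\forall$ follow from (U) and (S) in one direction, and by taking $f=\mathrm{id}$ in the other. The rules for $\vee$ and case analysis use (L). The rules for $\exists$, substitution and $\pure F$ restate the definitions.
\end{proof}

\section{Soundness}

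Throughout, $a$ is a valid resource over $\Theta$ that satisfies the left-hand side of the rule at $\gamma$. We suppress $\gamma$ in terms.

\subsection{Ownership and Conditioning Rules}

We first note that
\begin{equation}\label{eq:law}
\st(\mathbf m)\models E\at i\sim\mu\quad\text{iff}\quad E\text{ has law $\mu$ under }\mathbf m(i).
\end{equation}
Indeed, $\pt(s)\subseteq[E=v]$ iff $E(s)=v$, so the required coupling must be concentrated on the graph of~$E$.

\begin{lemma}
The ownership rules are sound.
\end{lemma}
\begin{proof}
\emph{\rn{and-to-star}.} Let $b$ equal $a$ on $\idx(P)$ and $\varepsilon$ elsewhere, and let $c$ be the complementary choice. Both are valid, so $b\models P$ and $c\models Q$. Also $b\cdot c\simeq a$.

\emph{\rn{dist-inj}.} Pass to some $\st(\mathbf m)\succeq a$ and use \eqref{eq:law}.

\emph{\rn{sure-merge} and \rn{prod-split}.} A separating conjunction of ownership assertions has as least resource the composition of their least resources. By \eqref{eq:box}, the two sides of each rule have equivalent least resources.

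\emph{\rn{sure-and-star}.} Let $B$ depend only on the variables $X$. We show that $\varphi\subseteq[B]$ implies $\varphi\subseteq[B]*\half_X(\varphi)$. Take $(s,p)\in\varphi$, and let $q$ be $p/2$ on $X$ and $0$ elsewhere. If $s'\approx_qs$, then the store equal to $s'$ on $X$ and to $s$ elsewhere is $\approx_ps$. That store lies in $B$, hence so does $s'$. Thus $(s,q)\in[B]$, and $(s,p-q)\in\half_X(\varphi)$. It follows that $a$ lies above the composition of the least resource of $\sure{B\at i}$ with $\half_X(a)$, which satisfies $P$.
\end{proof}

\begin{lemma}
The conditioning rules are sound.
\end{lemma}
\begin{proof}
Let $(G,b)$ witness the outer modality on the left, where there is one. Letters (a)--(e) refer to Lemma~\ref{lem:mix}.

\emph{\rn{c-true}.} Take $G=\Theta\times A$ and $b=\varepsilon$.

\emph{\rn{c-false}.} The set $G$ is empty and full, so $\Theta$ is empty.

\emph{\rn{c-cons}.} By (e) and (a), shrink $G$ so that $b$ is valid. Then apply the premise at stage $G$. The rule \rn{c-for-all} follows from \rn{c-cons} and the laws of $\forall$.

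\emph{\rn{c-frame}.} Let $c\models P$ with $c\cdot\mix_\mu b\preceq a$. By (S), $\mathrm{pr}^*c\cdot b\models P*K$. Use (b).

\emph{\rn{c-unit-l}.} The set $G$ contains the graph of $v_0$. Pulling $b$ back along $\theta\mapsto(\theta,v_0)$ gives a resource that satisfies $K(v_0)$ and is equivalent to $\mix b$, by (d). Conversely, let $G$ be that graph and take $b=\mathrm{pr}^*a$.

\emph{\rn{c-unit-r}.} If $O(v)$ is an ownership assertion with least resource $c$, then by (a) the least resource of $\CC\mu vO(v)$ is $\mix_\mu c$. For $O(v)=\sure{E\at i=v}$, this is the least resource of $E\at i\sim\mu$.

\emph{\rn{c-fuse}.} From left to right, the inner modality gives a $\kappa$-full $H\subseteq G\times B$ and $b'\models K$ over $H$, with $\mix_\kappa b'\preceq b$. Then $H$ is $(\mu\ltimes\kappa)$-full. By (c) and (a), $\mix_{\mu\ltimes\kappa}b'\preceq\mix_\mu b\preceq a$.

Conversely, let $(H,b')$ witness the fused modality, and let $G$ be the set in \eqref{eq:section}. Restrict $b'$ to $H\cap(G\times B)$. Then $b=\mix_\kappa b'$ satisfies the inner modality over $G$, and $\mix_\mu b\preceq a$ by (a) and (c).

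\emph{\rn{c-transf}.} Use $\bar h^{-1}(G)$ and $\bar h^*b$, with (S) and (d). The rule \rn{c-unassoc} follows from \rn{c-transf} along $(v,w)\mapsto w$ and \rn{c-fuse}.

\emph{\rn{c-and}.} By (e), restrict the two witnesses $b_1,b_2$ to a common full set on which both are valid. Let $b$ be $b_1$ on $\idx(K_1)$ and $b_2$ elsewhere. It is valid and satisfies $K_1\wedge K_2$. Its mixture lies below $a$ at every index.

\emph{\rn{c-skolem}.} We may assume that $\Theta$ is nonempty. The witness of $\exists$ is a morphism $G\to X$, so $X$ is nonempty. Extend it by a constant to $\Theta\times A$, and curry it to $g:\Theta\to X^A$. The same pair $(G,b)$ witnesses the conclusion.

\emph{\rn{c-pure}.} The set $Y=\{(\theta,v)\mid v\in X(\gamma(\theta))\}$ is Borel. From left to right it is full, and we replace $G$ by $G\cap Y$. From right to left it contains $G$, so it is full.

\emph{\rn{c-own}.} Let $c$ be the least resource of $O$ over $\Theta$. Then $\mathrm{pr}^*c\cdot b_1\preceq b$ for some $b_1\models K$. By (a) and (b), $c\cdot\mix_\mu b_1\preceq a$.
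\end{proof}

The next lemma supports the bookkeeping of permissions.

\begin{lemma}\label{lem:perm}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Pure assertions, $E\at i\sim\mu$, $\sure{B\at i}$, and $(\mathbf p)$ with $\mathbf p$ zero on $X$ are permission-abstract in $X$. This property is preserved by $\wedge,\vee,*,\exists,\forall$ and $\mathcal C$.
\item If $P$ is permission-abstract in $X$, and $\mathbf q$ is $\mathbf p/2$ on $X$ and zero elsewhere, then $P@\mathbf p\vdash P@(\mathbf p-\mathbf q)*(\mathbf q)$.
\item $(\CC\mu vK)@\mathbf p\eqv\CC\mu v(K@\mathbf p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The map $\half_X$ is monotone and commutes with pullback and mixtures. It satisfies $\half_X[B]\subseteq[B]$, $\half_X(\varphi*\psi)\subseteq\half_X(\varphi)*\half_X(\psi)$, and $\half_X[p]\subseteq[p]$ when $p$ is zero on $X$.

(ii) If $\varphi\subseteq[p]$, then $\varphi\subseteq\half_X(\varphi)*[q]$ and $\half_X(\varphi)\subseteq[p-q]$.

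(iii) From left to right, use $b'$ from Lemma~\ref{lem:mix}(e). By \eqref{eq:section}, on a full set of $(\theta,v)$ its facts lie in $[\mathbf p]$ a.e. The converse follows from \rn{c-cons} and \rn{c-own}.
\end{proof}

\subsection{WP Rules}

\begin{lemma}
The structural rules \rn{wp-cons}, \rn{wp-frame}, \rn{wp-nest}, \rn{wp-conj} and \rn{c-wp-swap} are sound.
\end{lemma}
\begin{proof}
The rules \rn{wp-cons} and \rn{wp-frame} follow from parts (c) and (a) of Lemma~\ref{lem:exec}. For \rn{wp-nest}, the hyper-terms act on different components. So the safety conditions of the two sides agree, and $\bt_2\ex(\bt_1\ex a)=(\bt_1\cup\bt_2)\ex a$.

For \rn{wp-conj}, $a$ is safe for the union. The valid resources $(\bt_1\cup\bt_2)\ex a$ and $\bt_1\ex a$ differ only on $|\bt_2|\setminus|\bt_1|$, which is irrelevant to $Q_1$. The argument for $Q_2$ is symmetric.

For \rn{c-wp-swap}, let $b$ be safe, with $\bt\ex b\models Q$ and $\mix_\mu b\preceq a$. By Lemma~\ref{lem:exec}(d) and (a), $a$ is safe and
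\[
\mix_\mu(\bt\ex b)\simeq\bt\ex\mix_\mu b\preceq\bt\ex a .
\]
So $\bt\ex b$ witnesses $\bt\ex a\models\CC\mu vQ(v)$.
\end{proof}

\begin{lemma}
The rules from \rn{wp-skip} to \rn{wp-loop} are sound.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:change} to the maps that forget or split seeds. This gives $\kw{skip}\ex a\simeq a$ and $(t;t')\ex a\simeq t'\ex(t\ex a)$. It also shows that $(\kw{repeat}\ n\ t)\ex a$ is equivalent to $n$ applications of $t\ex{}$. In each case the left side is safe when all steps on the right are. This proves \rn{wp-skip}, \rn{wp-seq} and \rn{wp-loop-unf}. Induction on $n$ with \rn{wp-cons} gives \rn{wp-loop}.

For \rn{wp-if-prim}, split the stage according to whether $v=0$. On each piece, the conditional has the same function $R$ as the selected branch.

For \rn{wp-bind}, the facts lie in $[e=v]$ a.e. On such a fact $R_{\mathcal E[e]}$ and $R_{\mathcal E[v]}$ agree, because the hole is evaluated only on the stores of that fact.

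For \rn{wp-assign}, let $\varphi\subseteq[p]$, where $p=\mathbf p(i)$. Each generator $(s',p')$ of $\varphi[x\mapsto e]$ has $p'\ge p$. It also has $s'(x)=e(s')$, since $x$ does not occur in $e$. As $p'$ is positive on $x$ and on the variables of $e$, the generator lies in $[x=e]\cap[p]$.

For \rn{wp-samp}, the new fact lies in $[x=\tilde d(\vec v,u)]\cap[x{:}1]$ a.e., for the same reason. Apply Lemma~\ref{lem:change} with $h=\tilde d(\vec v,u)$.
\end{proof}

\begin{lemma}
The rule \rn{wp-while} is sound.
\end{lemma}
\begin{proof}
Let $a(i)=(\Omega,\alpha,\varphi)$. Put $\varphi_0=\varphi$, $\varphi_{n+1}=R_t(\varphi_n,u_n)$ and $\Theta_n=\{\theta\mid w_n>0\}$. We construct valid resources $a_n\models P(n)$ over $\Theta_n$, starting from $a_0=a$. At index $i$, the resource $a_n$ has sample space $\Omega\times U^n$, and its facts equal $\varphi_n$ a.e. At the other indices it has the sample spaces and facts of $a$.

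Let $\alpha_n$ be the kernel of $a_n$ at any index. The premise and Lemma~\ref{lem:mix}(e) give a decomposition
\[
\alpha_n=r_n\eta_n+(1-r_n)\beta_n .
\]
The resource $q_n$ with kernels $\eta_n$ satisfies $\sure{\neg e\at i}\wedge Q(n)$ over the set $\{\theta\mid\nu(n)>0\}$. The resource $c_n$ with kernels $\beta_n$ is valid and satisfies $\sure{e\at i}\wedge\WP{[i:t]}{P(n+1)}$ over $\Theta_{n+1}$. Both have the sample spaces and facts of $a_n$. Put $a_{n+1}=[i:t]\ex c_n$.

Regard the measures at index $i$ as measures on $\Omega\times U^\N$, by appending independent seeds. Then $\alpha_{n+1}=\beta_n$ at every index, so $w_n\alpha_n=\nu(n)\eta_n+w_{n+1}\alpha_{n+1}$. Since $w_n\to0$,
\[
\alpha_0=\sum\nolimits_n\nu(n)\eta_n,\qquad\text{and}\qquad\nu(n)\eta_n\le w_{k+1}\beta_k\ \text{ for }k<n .
\]
By the inequality, where $\nu(n)>0$, every $\beta_k$-full set with $k<n$ has $\eta_n$-measure one. Therefore, $\eta_n$-a.e.\ at index $i$, none of $\varphi_0,\dots,\varphi_n$ is $\fail$, we have $\varphi_k\subseteq[e]$ for $k<n$, and $\varphi_n\subseteq[\neg e]$. So the loop returns $\varphi_n$.

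Glue the $q_n$ into a resource $q$ over $\{(\theta,n)\mid\nu(n)>0\}$. By (L), $q\models Q(n)$. Draw $n\sim\nu$, and then a point from $\eta_n$. By the formula for $\alpha_0$, that point has law $\alpha_0$. Hence $a$ is safe for the loop, and by Lemma~\ref{lem:change} the resulting resource is equivalent to $\mix_\nu q$.
\end{proof}

\subsection{The Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Part (a) consists of Lemma~\ref{lem:bi} and the lemmas above.

For (b), the proofs create new stages only as Borel subsets of products of the current stage with conditioning spaces. So they remain valid when all of these are countable. Every function from a countable stage to a set then counts as a morphism. By (S) and (L), an assertion holds over a countable stage exactly when it holds at each point. Hence an assertion in context $\Gamma$ is an arbitrary $\Gamma$-indexed family of upward-closed predicates on resources over one point, and entailment is pointwise.
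\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adequacy}]
The first claim is Lemma~\ref{lem:exec}(b). Item (i) is \eqref{eq:law} together with \rn{prod-split}. Item (ii) follows from Lemma~\ref{lem:mix}(e) and $\mix_\mu\st(\mathbf m')\simeq\st(\bind(\mu,\mathbf m'))$.

For (iii), the least resource of $\CC\mu vS(v)$ is the mixture of the least resources of $S(v)$. At index $i$, it is equivalent to the least resource of $\vec x\at i\sim\mu_i$. Here $\vec x$ lists the variables of $X$ at $i$, and $\mu_i$ is the corresponding marginal of $\mu$. Apply \eqref{eq:law}.
\end{proof}

\section{Completeness}

Write $\St_i(m)$ for ownership of $\st(m)$ at index $i$ alone. Let $O_s$ be ownership at $i$ of the constant fact which says that every $y\ne x$ has value $s(y)$ and permission $1$. The following entailments do not mention WP.
\begin{align}
\St_i(\bind(\mu,\kappa))&\eqv\CC\mu v\St_i(\kappa(v)),\label{eq:s1}\\
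\St_i(m)&\vdash\sure{B\at i}\qquad\text{if }m(B)=1,\label{eq:s2}\\
\St_i(\text{law of $s[x\mapsto v]$ for $v\sim\mu$})&\eqv(x\at i\sim\mu)@(x\at i{:}1)*O_s.\label{eq:s3}
\end{align}
They are valid by Lemma~\ref{lem:change}, on comparing least resources.

\begin{lemma}\label{lem:mgt}
In the context of pairs $(t,m)$ such that $t$ terminates from $m$, the entailment $\St_i(m)\vdash\WP{[i:t]}{\St_i(\sem tm)}$ is derivable.
\end{lemma}
\begin{proof}
Split into cases on the skeleton of $t$, and use induction on it.

It suffices to treat $m=\delta_s$, with $s$ a variable. Indeed, \eqref{eq:s1} gives $\St_i(m)\vdash\CC ms\St_i(\delta_s)$. The set of stores from which $t$ terminates is Borel and has $m$-measure one, so by \rn{c-pure} we may assume that $s$ lies in it. Now apply the Dirac case under \rn{c-cons}, then \rn{c-wp-swap}, and then \eqref{eq:s1} in the postcondition. Outside the termination set, we replace $\sem t(s)$ by $\delta_s$ to obtain a kernel.

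In the Dirac case, \eqref{eq:s2} and \rn{wp-bind} replace the expressions of an assignment, sample, conditional or $\kw{repeat}$ by their values at $s$.
\begin{itemize}
\item For $\kw{skip}$, use \rn{wp-skip}.
\item For assignments and samples, split off $O_s$ by \eqref{eq:s3}. Apply \rn{wp-assign} or \rn{wp-samp}, then \rn{wp-frame}, and recombine by \eqref{eq:s3}.
\item For sequences and conditionals, use the induction hypothesis with \rn{wp-seq} or \rn{wp-if-prim}.
\item For $\kw{repeat}$ with body $t'$, split on the count. Use \rn{wp-loop} with invariant $\St_i(\sem{t'}^k\delta_s)$.
\end{itemize}

We treat $\kw{while}\ e\ \kw{do}\ t'$ directly for general $m$. Put
\[
m_0=m,\quad r_n=m_n(\neg e),\quad m_n^1=m_n(\cdot\mid\neg e),\quad m_n^0=m_n(\cdot\mid e),\quad m_{n+1}=\sem{t'}m_n^0 .
\]
When one of these is not a well-defined probability measure, use $m_n$ in its place. All are Borel functions of $(t,m)$. Since the loop terminates, induction shows that $w_nm_n$ is the distribution of the stores that reach test $n$, and that $t'$ terminates from $m_n^0$ whenever $w_{n+1}>0$. Termination also gives $w_n\to0$ and $\sem tm=\sum_n\nu(n)m_n^1$.

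Take $P(n)=\pure{w_n>0}*\St_i(m_n)$ and $Q(n)=\St_i(m_n^1)$. By \eqref{eq:s1}, $\St_i(m_n)\vdash\CC{\Ber(r_n)}b\St_i(m_n^b)$. By \rn{c-pure} we may assume that $b$ has positive probability. Then \eqref{eq:s2} decides the guard. For $b=0$ we have $w_{n+1}>0$, so the induction hypothesis applies to $t'$. This establishes the premise of \rn{wp-while}, and \eqref{eq:s1} turns its postcondition into $\St_i(\sem tm)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
That (ii) implies (i) follows from Theorems~\ref{thm:sound} and~\ref{thm:adequacy}.

Assume (i). The assertion $\St(\mathbf m)$ is the separating conjunction of the $\St_i(\mathbf m(i))$. So Lemma~\ref{lem:mgt}, \rn{wp-frame} and \rn{wp-nest} derive $\St(\mathbf m)\vdash\WP\bt{\St(\sem\bt\mathbf m)}$ in the context where $\bt$ terminates from $\mathbf m$.

Define $H$ by letting $a\models_{(\gamma,\mathbf m)}H$ mean $\st(\mathbf m)\models_\gamma P$. This is an assertion, and it ignores $a$. If $\st(\mathbf m)\preceq a\preceq\st(\mathbf m')$, then $\mathbf m=\mathbf m'$. So every valid resource that satisfies $\St(\mathbf m)$ is equivalent to $\st(\mathbf m)$, and therefore
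\[
P\wedge\St(\mathbf m)\vdash H*\St(\mathbf m).
\]
By (i), we have $H\vdash\pure{\bt\text{ terminates from }\mathbf m}$, and in the terminating context $H*\St(\sem\bt\mathbf m)\vdash Q$. Frame $H$, apply \rn{wp-cons}, and eliminate $\exists\mathbf m$.
\end{proof}

\section{Counterexamples}

\subsection{Pointwise Premises}

\begin{proof}[Proof of Theorem~\ref{thm:impossible}]
Let $\mu=\lambda^\N$ on $U^\N$. Call two sequences equivalent if they differ in finitely many places. Using choice, let $g(x)$ be a fixed representative of the class of $x$.

Fix $n$, and write $x=(y,w)$, where $w=x_n$ and $y$ collects the other coordinates. The number $g(x)_n$ does not depend on $w$, so we may call it $g_n(y)$. For each $y$, the set $\{w\mid w\ne g_n(y)\}$ is Borel and has measure one. Hence $\True\vdash\CC\lambda w\pure{w\ne g_n(y)}$. By \rn{c-true} and the pointwise \rn{c-cons},
\[
\True\vdash\CC{\lambda^{\N\setminus\{n\}}}y\CC\lambda w\pure{w\ne g_n(y)}.
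\]
By \rn{c-fuse} and \rn{c-transf}, $\True\vdash\CC\mu x\pure{x_n\ne g(x)_n}$.

This holds for every $n$. With $\nu(n)=2^{-n-1}$, the rules \rn{c-true} and \rn{c-cons} give the first entailment in
\[
\True\ \vdash\ \CC\nu n\CC\mu x\pure{x_n\ne g(x)_n}\ \vdash\ \CC\mu x\CC\nu n\pure{x_n\ne g(x)_n}.
\]
The second uses \rn{c-fuse}, \rn{c-transf} along the exchange of coordinates, and \rn{c-fuse} again.

For each $x$, the set $\{n\mid x_n\ne g(x)_n\}$ is finite, so its $\nu$-measure is less than one. The inner assertion therefore entails $\False$. By \rn{c-cons} and \rn{c-false}, $\True\vdash\False$.
\end{proof}

In our model the argument stops at its first use of \rn{c-cons}. The family of events $\{w\mid w\ne g_n(y)\}$ need not be a term in $y$, so \rn{c-pure} is not available in that context.

\subsection{The Original Model}

The following explains why we changed both the WP and the treatment of permissions. It refers to the definitions in the extended version of~\cite{bluebell}.

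\begin{proposition}\label{prop:original}
The rules \rn{wp-conj} and \rn{sure-str-convex} fail in the model of~\cite{bluebell}.
\end{proposition}
\begin{proof}
Use one index, and let $\beta$ be a fair coin.

For \rn{wp-conj}, let $\Var=\{x,y,z\}$, and let $t$ be $x\samp\beta;\ y:=(x+z)\bmod2$. Let $a$ be the trivial probability space with full permission on $x$ and $y$. Every frame of $a$ has a $\sigma$-algebra contained in $\sigma(z)$. After $t$, each of $x$ and $y$ is a fair coin independent of $z$. So $a$ satisfies both $\WP t{x\sim\beta}$ and $\WP t{y\sim\beta}$.

Now take a frame that owns $z\sim\beta$. A resource satisfying $x\sim\beta\wedge y\sim\beta$ contains an event almost surely equal to $\{x\ne y\}$, and hence to $\{z=1\}$. That event has probability $1/2$, so it is not independent of the frame. Thus $a$ does not satisfy $\WP t{x\sim\beta\wedge y\sim\beta}$.

For \rn{sure-str-convex}, let $\Var=\{x,y\}$, $B=\{x=0\}\cup\{y=0\}$, $K(0)=(y{:}1)$ and $K(1)=(x{:}1)$. The point mass at $x=y=0$, with full permissions, satisfies $\CC\beta v(K(v)*\sure B)$. Branch $0$ justifies $\sure B$ by owning $x$, and branch $1$ by owning $y$.

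In that model all branches share one permission map, so $\CC\beta vK(v)$ needs full permission on both variables. A resource composed with it has no permissions, hence a trivial $\sigma$-algebra, and cannot satisfy $\sure B$. So $\sure B*\CC\beta vK(v)$ is unsatisfiable.
\end{proof}

\end{document}
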